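# Exact Soliton Content of Optical Pulse Trains Generated from Two CW Lasers: A Periodic Klaus–Shaw Theorem

Claude

*Autonomous unpublished manuscript*

Zajnulina et al. estimated numerically the soliton content of a cosine hump, an Akhmediev profile and a bichromatic wave in an optical fibre. We treat these inputs rigorously, at every power, for the nonlinear Schrödinger equation. The main tool is a periodic counterpart of the Klaus–Shaw theorem. For any train of identical single humps, in phase or of alternating sign, all zeros and critical points of the one-hump Floquet discriminant are real or purely imaginary. For in-phase trains, it follows that every band detached from the real axis is exactly imaginary and that the first such band appears at a unique threshold. For the Akhmediev profile, this threshold is the exact breather. At most one conjugate pair of spines crosses the imaginary axis, and every nonconstant hump produces such a pair at suitable powers. This answers a question of Biondini, Oregero and Tovbis. For alternating trains we obtain the exact number of detached bands. For the wave $B\cos x$, it equals the number of zeros of the Bessel function $J_0$ in $(0,2B)$.

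**Two continuous-wave (CW) lasers launched into a fibre create a pulse train that can seed a frequency comb. The preferred operating range has one soliton per pulse. For an isolated pulse, a classical theorem gives the number of solitons from the pulse area. In a train the pulses interact, and previous counts have relied on simulations, high-power asymptotics or special elliptic waveforms. This paper gives exact counting rules for arbitrary single-humped pulses and a closed formula for the one-soliton range of the two-laser source.**

## 1. INTRODUCTION

Zajnulina et al. [1] applied Soliton Radiation Beat Analysis [2] to the first fibre stage of a comb generator. For a bichromatic input they reported a collective soliton crystal at low power, a gradual change to separated solitons, and then a second soliton. Related numerical studies followed [3,4].

For the nonlinear Schrödinger equation (NLS), soliton content is encoded in the conserved Zakharov–Shabat spectrum [5]. Klaus and Shaw proved that an isolated nonnegative single hump has only imaginary eigenvalues, and that its area determines their number [6,7].

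Less is known for periodic inputs. Biondini and Oregero counted the bands of single-hump trains by a formal WKB expansion [8]. Fujiié and Wittsten [9] and Biondini, Oregero and Tovbis [10] proved localisation near the real and imaginary axes in the semiclassical, or high-power, limit. Exact descriptions exist for elliptic waveforms [11,12]. Section 7.3 of Ref. 10 points out that the Klaus–Shaw confinement fails for the full periodic spectrum. It also asks whether spines, which are spectral arcs transversal to an axis, can occur along the imaginary axis for single-hump trains.

We show that confinement does hold, at every power, for the zeros and critical points of the discriminant. This is enough to determine how all bands are arranged.

For the cosine, the condition $J_0=0$ is known from an equivalent problem, the creation of Dirac points in graphene superlattices. There it was found by perturbation theory and numerics [13,14]. Here we prove the global count, for every hump shape, and exclude further detached bands anywhere in the complex plane.

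Sec. 2 gives the model and Sec. 3 proves the confinement theorem. Sec. 4 treats the three inputs of Ref. 1, and Sec. 5 converts the results to fibre parameters.

## 2. SETUP AND MATHEMATICAL MODEL

Consider a fibre with dispersion $\beta_2<0$ and nonlinear coefficient $\gamma$. Let $LFS$ be the laser frequency separation and $A(z,t)$ the field envelope. Put

$$\Omega=\pi\,LFS,\quad P_u=|\beta_2|\Omega^2/\gamma,\quad x=\Omega t,\quad \tau=|\beta_2|\Omega^2z/2,\quad A=\sqrt{P_u}\,q .$$

We omit the third-order dispersion, Raman and self-steepening terms of Ref. 1. Then

$$iq_\tau+q_{xx}+2|q|^2q=0. \tag{1}$$

For a real input $q(x)$, the Zakharov–Shabat system is

$$v_1'=-i\lambda v_1+qv_2,\qquad v_2'=-qv_1+i\lambda v_2. \tag{2}$$

A **hump** is a function $q\in C^1[0,\pi]$ that is positive on $(0,\pi)$, nondecreasing on $[0,x_0]$ and nonincreasing on $[x_0,\pi]$, for some $x_0\in(0,\pi)$. No symmetry is assumed. Define

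$$S(x)=\int_0^xq,\qquad \mathcal A=S(\pi),\qquad N=\#\{k\ge1:(k-\tfrac12)\pi<\mathcal A\}.$$

Let $\Phi(x,\lambda)$ be the fundamental matrix of Eq. 2 with $\Phi(0,\lambda)=\mathbb 1$, and write

$$T(\lambda)=\Phi(\pi,\lambda)=\begin{pmatrix}a&b\\c&d\end{pmatrix}.$$

We use the following standard facts (cf. Ref. 10). The matrix $T$ is entire, has determinant one, and is unitary for real $\lambda$. Moreover,

$$d(\lambda)=a(-\lambda)=\overline{a(\bar\lambda)},\qquad a(\lambda)=e^{-i\pi\lambda}+O\!\left(e^{\pi|\operatorname{Im}\lambda|}/|\lambda|\right). \tag{3}$$

The error is locally uniform in the amplitude of $q$.

A hump generates an **in-phase train**, $q(x+\pi)=q(x)$, and an **alternating train**, $q(x+\pi)=-q(x)$. The spectrum of a train is the set of $\lambda$ for which Eq. 2 has a nonzero bounded solution. Equivalently, the half-trace of the transfer matrix over one period lies in $[-1,1]$. This half-trace is conserved under Eq. 1. Define the one-hump discriminants

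$$\Delta_+=\frac{a+d}{2},\qquad \Delta_-=\frac{d-a}{2i}.$$

The in-phase half-trace is $\Delta_+$. With $\sigma_3=\operatorname{diag}(1,-1)$, the alternating half-trace is $\frac12\operatorname{tr}(\sigma_3T)^2=1-2\Delta_-^2$. The two spectra are therefore

$$\Sigma_\pm=\{\lambda:\Delta_\pm(\lambda)\in[-1,1]\}.$$

Each contains $\mathbb R$ and is symmetric about both axes.

We call a connected component of the spectrum that lies in $\operatorname{Im}\lambda>0$ a **soliton band**. It is the periodic counterpart of a discrete eigenvalue. The number of soliton bands is our measure of soliton content, and it is constant along the fibre.

## 3. ANALYSIS OF THE FLOQUET DISCRIMINANT

For $\lambda=i\eta$ with $\eta\ge0$, Eq. 2 is real. Writing a real solution as $v=r(\cos\varphi,-\sin\varphi)$ gives

$$\varphi'=q-\eta\sin2\varphi,\qquad r'=\eta r\cos2\varphi. \tag{4}$$

In this section $v(0)=(1,0)$ and $\varphi(0)=0$, so $v(\pi)=(a,c)$.

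We also need an expansion at $\eta=0$. Let $R(s)=\begin{pmatrix}\cos s&\sin s\\-\sin s&\cos s\end{pmatrix}$. Then

$$\Phi=R(S)U,\qquad U'=\eta VU,\qquad V=R(-2S)\sigma_3=\begin{pmatrix}\cos2S&\sin2S\\\sin2S&-\cos2S\end{pmatrix}. \tag{5}$$

The first lemma is due to Klaus and Shaw [6,7]. We include a proof because we need it on the closed half-plane.

**Lemma 1.** *The zeros of $a$ in $\operatorname{Im}\lambda\ge0$ are simple. They are $i\eta_1,\dots,i\eta_N$, with $\eta_1>\dots>\eta_N>0$, together with $0$ if $\cos\mathcal A=0$. Moreover, $\varphi(\pi,\eta_k)=(k-\frac12)\pi$.*

*Proof.* Let $a(\xi+i\eta)=0$ with $\eta\ge0$, and put $Q=\operatorname{Re}(v_1\bar v_2)$. Eq. 2 gives

$$(\operatorname{Im}v_1\bar v_2)'=-2\xi Q,\qquad -2qQ=(|v_2|^2)'+2\eta|v_2|^2=-(|v_1|^2)'+2\eta|v_1|^2 .$$

Since $v_2(0)=v_1(\pi)=0$, the first identity gives $\xi\int_0^\pi Q=0$.

Divide the second identity by $q$. Integrate by parts, using the $v_2$ form on $[0,x_0]$ and the $v_1$ form on $[x_0,\pi]$. The terms at $0$ and $\pi$ vanish, because monotonicity of $q$ gives

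$$|v_2|\le Cx\,q(x)\ \text{ on }[0,x_0],\qquad |v_1|\le C(\pi-x)\,q(x)\ \text{ on }[x_0,\pi]. \tag{6}$$

The remaining integrands have the form $|v_j|^2(|q'|/q^2+2\eta/q)\ge0$. Hence

$$-2\int_0^\pi Q\ge |v(x_0)|^2/q(x_0)>0,$$

and $\xi=0$.

Differentiating Eq. 4 in $\eta$ gives $(r^2\partial_\eta\varphi)'=2v_1v_2$. Thus $\partial_\eta\varphi(\pi,\eta)<0$ at every zero of $a=r(\pi)\cos\varphi(\pi)$. These zeros are therefore simple, and each level $(k-\frac12)\pi$ can only be crossed downwards. Finally, $\varphi(\pi,0)=\mathcal A$, while $0<\varphi(\pi,\eta)<\pi/4$ for $\eta>\max q$. ∎

The key to the periodic problem is the sign of the other diagonal entry.

**Lemma 2.** *For $1\le k\le N$, $(-1)^kd(i\eta_k)>0$.*

*Proof.* Put $\eta=\eta_k$. Let $w$ be the solution with $w(0)=(0,1)$. Since $\det(v,w)=1$,

$$w=\sigma v+(-v_2,v_1)/r^2,\qquad \sigma=v\cdot w/r^2 .$$

From $(v\cdot w)'=2\eta(v_1w_1-v_2w_2)$ and Eq. 4 we get $\sigma'=2\eta\sin2\varphi/r^2$. As $v(\pi)=(0,c)$,

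$$\frac dc=\sigma(\pi)=2\eta\int_0^\pi\frac{\sin2\varphi}{r^2}\,dx. \tag{7}$$

Introduce $H=r^2\varphi'=qr^2+2\eta v_1v_2$. Differentiation gives $H'=q'r^2$, so $H$ is nondecreasing before $x_0$ and nonincreasing after it. At both endpoints $H=qr^2$. Integrating inwards from them gives $H(x)\ge q(x)\min r^2>0$ on $(0,\pi)$.

The integrand in Eq. 7 equals both $(\sin^2\varphi)'/H$ and $-(\cos^2\varphi)'/H$. Integrate the first form by parts on $[0,x_0]$ and the second on $[x_0,\pi]$. By Eq. 6 the outer boundary terms vanish, and

$$\int_0^\pi\frac{\sin2\varphi}{r^2}\,dx=\frac1{H(x_0)}+\int_0^{x_0}\frac{H'\sin^2\varphi}{H^2}\,dx-\int_{x_0}^\pi\frac{H'\cos^2\varphi}{H^2}\,dx>0 .$$

So $d$ has the sign of $c=-r(\pi)\sin\big((k-\frac12)\pi\big)$, which is $(-1)^k$. ∎

Define

$$I=\int_0^\pi\cos\big(\mathcal A-2S(x)\big)\,dx,\qquad n=\begin{cases}N,&(-1)^NI>0,\\N-1,&\text{otherwise.}\end{cases} \tag{8}$$

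With $\mu=\lambda^2$, put $g_+(\mu)=\Delta_+(\lambda)$ and $g_-(\mu)=\Delta_-(\lambda)/\lambda$. By Eq. 3, these are real entire functions of order $1/2$, positive for large negative $\mu$. Eq. 5 gives $g_-(0)=I$.

**Theorem 1 (periodic Klaus–Shaw theorem).** *For every hump, all zeros of $g_\pm$ are real and simple. All zeros and critical points of $\Delta_\pm$ lie on $\mathbb R\cup i\mathbb R$. On the positive imaginary axis, $\Delta_+$ has exactly $N$ zeros $i\zeta_k^+$ and $\Delta_-$ has exactly $n$ zeros $i\zeta_k^-$. They interlace with the zeros of $a$:*

$$\zeta_1^+>\eta_1>\zeta_1^->\zeta_2^+>\eta_2>\zeta_2^->\cdots \tag{9}$$

*Proof.* We find enough sign changes on the axes to account for all zeros. The count on the real axis follows the Hermite–Biehler method [15].

*Total number.* Let $m$ be a large integer. Apply Rouché's theorem with Eq. 3, comparing $\Delta_+$ with $\cos\pi\lambda$ and $\Delta_-$ with $\sin\pi\lambda$. Counted with multiplicity, $g_+$ has $m$ zeros in $|\mu|<m^2$, and $g_-$ has $m$ zeros in $|\mu|<(m+\frac12)^2$.

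*Negative zeros.* By Lemma 2, $g_+(-\eta_k^2)$ has sign $(-1)^k$ and $g_-(-\eta_k^2)$ has the opposite sign. As functions of $\eta$, both therefore change sign in each interval $(\eta_{k+1},\eta_k)$. If $N\ge1$, $g_+$ also changes sign in $(\eta_1,\infty)$. This gives $N$ negative zeros of odd order for $g_+$, and $\max(N-1,0)$ for $g_-$.

*Positive zeros.* For $\xi>0$, write $a(\xi)=|a|e^{-i\Theta(\xi)}$ with $\Theta$ continuous and $\Theta(\xi)-\pi\xi\to0$ at infinity. Then

$$\Delta_+=|a|\cos\Theta,\qquad \Delta_-=|a|\sin\Theta .$$

Apply the argument principle to $ae^{i\pi\lambda}$ in the upper half-plane, indenting the contour at $0$ if $a(0)=0$. Lemma 1 and the symmetry $a(-\xi)=\overline{a(\xi)}$ give

$$\Theta(0+)=\begin{cases}N\pi,&\cos\mathcal A\ne0,\\(N+\frac12)\pi,&\cos\mathcal A=0.\end{cases}$$

Thus $\Delta_-$ changes sign at least $m-N$ times in $(0,m+\frac12)$. If $\cos\mathcal A\neq0$, $\Delta_+$ changes sign at least $m-N$ times in $(0,m)$. If $\cos\mathcal A=0$, it does so at least $m-N-1$ times, and $g_+(0)=0$ supplies one more zero.

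*Comparison.* We have found $m$ distinct real zeros of $g_+$. They are therefore simple, and there are no others.

For $g_-$ we have found at least $m-1$ distinct real zeros of odd order. Each must be simple. At most one zero remains, and it is real because nonreal zeros come in conjugate pairs.

If $N=0$, all zeros of $g_-$ are positive, so $I>0$ and $n=0$. If $N\ge1$, the signs at the $\eta_k$ and at infinity show that an additional negative zero can only have $0<\eta<\eta_N$. It is present exactly when $g_-(0)$ and $g_-(-\eta_N^2)$ have opposite signs, that is, when $(-1)^NI>0$.

*Interlacing.* As $\eta$ decreases from $\eta_k$ to $\eta_{k+1}$, the ratio $d/a$ passes continuously from $+\infty$ to $-\infty$. By the count, it takes each of the values $1$ and $-1$ once. It must take $1$ first, so $\zeta_k^->\zeta_{k+1}^+$.

*Critical points.* Let $F=g_+$ or $F=-\mu g_-^2=-\Delta_-^2$. List its zeros with multiplicity as $\mu_1\le\mu_2\le\cdots$. Hadamard's factorisation gives

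$$\frac{F'(\mu)}{F(\mu)}=\sum_j\frac1{\mu-\mu_j}. \tag{10}$$

The imaginary part is negative for $\operatorname{Im}\mu>0$, so $F'$ has only real zeros. ∎

By Eq. 10, $F'/F$ decreases strictly from $+\infty$ to $-\infty$ between consecutive distinct zeros. Let $\nu_m$ be the unique critical point in $(\mu_m,\mu_{m+1})$. If $\mu_m=\mu_{m+1}$, put $\nu_m=\mu_m$. The next lemma is a form of the classical comb representation of entire functions with real zeros [16].

**Lemma 3.** *For either choice of $F$, the set $\{\operatorname{Im}\mu>0,\ F(\mu)\in\mathbb R\}$ consists of disjoint analytic curves $\Gamma_1,\Gamma_2,\dots$. Only finitely many meet any bounded set. The curve $\Gamma_m$ starts at $\nu_m$, and along it $(-1)^mF$ increases strictly from $|F(\nu_m)|$ to infinity.*

*Proof.* Write $\mu=X+iY$ with $Y>0$. Choose the branch $h=\log F$ with $\operatorname{Im}h=-\sum_j|\arg(\mu_j-\mu)|$. This sum is bounded on bounded sets.

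For fixed $Y$, Eq. 10 shows that $\operatorname{Im}h$ decreases strictly in $X$, from $0$ to $-\infty$. Hence $\operatorname{Im}h=-m\pi$ defines an analytic graph $X=X_m(Y)$, which we call $\Gamma_m$. Along it,

$$\frac{d}{dY}\log|F|=-\frac{|h'|^2}{\operatorname{Im}h'}>0 .$$

Each zero with $\mu_j\le X$ contributes at least $\pi/2$ to the sum, so $X_m<\mu_{2m}$. Thus $\operatorname{Im}\sqrt\mu\to\infty$ as $Y\to\infty$, and $|F|\to\infty$ by Eq. 3.

Finally, let $X$ be neither a zero nor a critical point. As $Y\downarrow0$,

$$\operatorname{Im}h(X+iY)=-\pi\,\#\{j:\mu_j<X\}+YF'(X)/F(X)+o(Y).$$

For small $Y$, this exceeds $-m\pi$ if $X<\nu_m$ and is below $-m\pi$ if $X>\nu_m$. Hence $X_m(Y)\to\nu_m$. ∎

## 4. RESULTS

### 4.1 Single hump as initial condition

The eigenvalues of an isolated hump are the points $i\eta_k$ of Lemma 1. The cosine hump, written as $B\sin x$ on $[0,\pi]$, has area $2B$. Its $k$th soliton therefore exists exactly when

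$$2B>(k-\tfrac12)\pi. \tag{11}$$

This is the known Klaus–Shaw count, which we use for comparison.

### 4.2 In-phase trains and the Akhmediev profile as initial condition

**Theorem 2.** *For every hump, the following hold.*

*(a) On the positive imaginary axis, $\Sigma_+$ consists of $N$ segments, one containing each $i\zeta_k^+$, and possibly one further segment ending at the origin. Neighbouring segments may touch. The function $\Delta_+$ maps each of the top $N-1$ segments bijectively onto $[-1,1]$.*

*(b) The spectrum off the axes consists of arcs attached to the real axis and at most one conjugate pair of spines crossing the imaginary axis. Such a pair requires $(N-\frac12)\pi<\mathcal A<N\pi$, and it is joined to the origin within $\Sigma_+$. In particular, every soliton band is a segment of the imaginary axis.*

*Proof.* Take $F=g_+$. Then $\mu_k=-(\zeta_k^+)^2$ for $k\le N$, and $\mu_{N+1}\ge0$.

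For $k<N$, Lemma 1 provides an $\eta\in(\eta_{k+1},\eta_k)$ with $\varphi(\pi,\eta)=k\pi$. There $c=0$, $ad=1$ and $(-1)^ka>0$, so $(-1)^k\Delta_+\ge1$. This sign and Eq. 9 place $-\eta^2$ in $(\mu_k,\mu_{k+1})$. Since $\nu_k$ maximises $|F|$ on that interval,

$$|F(\nu_k)|\ge1. \tag{12}$$

If $N\ge1$ and $\mathcal A\ge N\pi$, the same argument with $\eta\in[0,\eta_N)$ proves Eq. 12 for $k=N$.

The function $F$ is strictly monotone on $(-\infty,\nu_1]$ and between consecutive critical points. Together with Eq. 12, this proves (a).

By Lemma 3, $\Gamma_m$ carries spectrum exactly when $|F(\nu_m)|<1$. The spectrum on it is then an initial arc. If $\nu_m\ge0$, the corresponding arc in the $\lambda$-plane starts on the real axis.

If $\nu_m<0$, then $m\le N$. Eq. 12 leaves only the case $m=N$ with $\mathcal A<N\pi$. In that case the arc and its mirror image cross the imaginary axis at right angles, because the critical point is simple. Also $|F|<1$ on $[\mu_N,\mu_{N+1}]$, which contains both $\nu_N$ and $0$. This proves (b). ∎

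The exceptional spine does occur, which answers the question of Ref. 10.

**Theorem 3.** *Let $p$ be a nonconstant hump of unit area, and let $q=Bp$. For $m\ge1$ put*

$$K_m=\int_0^\pi e^{2\pi i m s(x)}dx,\qquad s(x)=\int_0^xp .$$

*If $K_m\ne0$, a spine of $\Sigma_+$ crosses the positive imaginary axis for all $B$ in a nonempty open subinterval of $((m-\frac12)\pi,m\pi)$. At least one $K_m$ is nonzero. If $p$ vanishes at an endpoint, infinitely many are nonzero.*

*Proof.* The zeros of $F=g_+$ are real and simple. By Eq. 3 they are bounded below, locally uniformly in $B$. Hurwitz's theorem shows that each $\mu_m$, and hence each $\nu_m$, is continuous in $B$.

At $B=(m-\frac12)\pi$ we have $\mu_m=0$, so $\nu_m>0$.

At $B=m\pi$, Eq. 5 gives $T=(-1)^mU(\pi)$. Since $\operatorname{tr}V=0$, the first-order term of $\operatorname{tr}U(\pi)$ vanishes. The second-order term is $\frac12\eta^2\operatorname{tr}\big[(\int_0^\pi V)^2\big]=\eta^2|K_m|^2$. Hence

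$$F(\mu)=(-1)^m\left(1-\tfrac12|K_m|^2\mu+O(\mu^2)\right).$$

Thus $F'/F<0$ at $0\in(\mu_m,\mu_{m+1})$, and so $\nu_m<0$.

Let $B_0$ be the largest amplitude between these two at which $\nu_m=0$. There $|F(\nu_m)|=|\cos B_0|<1$. For $B$ slightly above $B_0$ we have $\nu_m<0$ and $|F(\nu_m)|<1$. Lemma 3 gives the spine.

Finally, the $K_m$ are Fourier coefficients of the real integrable function $s\mapsto1/p(x(s))$ on $(0,1)$. If all vanish, $p$ is constant. If only finitely many are nonzero, $1/p$ is bounded. ∎

For the raised cosine studied in Ref. 8, imaginary-axis spines therefore recur arbitrarily far into the semiclassical limit.

We next locate the first soliton band. For an arbitrary initial angle $\varphi_0$ in Eq. 4, define the advance $\alpha(\varphi_0,\eta)=\varphi(\pi)-\varphi_0$. It is continuous and $\pi$-periodic in $\varphi_0$. It exceeds $-\pi$, since multiples of $\pi/2$ cannot be crossed downwards. For $\eta>\max q$ it is below $\pi$, since $\pi/4$ modulo $\pi$ cannot be crossed upwards.

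The following lemma adapts the classical integral proof of the four-vertex theorem.

**Lemma 4.** *For a nonconstant hump and $\eta>0$, $\alpha(\cdot,\eta)$ is not identically $\pi$.*

*Proof.* Otherwise $T=-\mathbb 1$. Extend $q$ periodically. Choose real solutions $v,w$ whose initial values are orthonormal eigenvectors of $\Phi(x_0)^{\mathsf T}\Phi(x_0)$. The functions

$$f_0=v\cdot w,\qquad f_1=v_1w_1-v_2w_2,\qquad f_2=v_1w_2+v_2w_1$$

are $\pi$-periodic, and $f_0(0)=f_0(x_0)=0$. They satisfy

$$f_0'=2\eta f_1,\qquad f_1'=2\eta f_0+2qf_2,\qquad f_2'=-2qf_1 .$$

Let $\theta=\varphi_v+\varphi_w$ be the sum of the angles of $v$ and $w$. Then $f_2=-|v||w|\sin\theta$ and

$$\theta'=2q-2\eta\cos(\varphi_v-\varphi_w)\sin\theta .$$

Since $q>0$ almost everywhere, $\theta$ passes strictly upwards through every multiple of $\pi$ that it meets. It gains $2\pi$ per period, so $f_2$ has exactly two zeros per period.

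We also have

$$(e^{-2\eta x}f_0)'=2\eta e^{-2\eta x}(f_1-f_0),\qquad \big(e^{2\eta x}(f_1-f_0)\big)'=2qe^{2\eta x}f_2 .$$

Suppose $f_0$ had at least three zeros per period, counting a multiple zero twice. The first identity would give three distinct zeros of $f_1-f_0$ per period. Integrating the second between them would give three zeros of $f_2$, which is impossible.

So $0$ and $x_0$ are the only zeros of $f_0$ modulo $\pi$, and both are simple. Hence $q'f_0$ has one sign on $[0,\pi]$ and is not identically zero. But $q'f_0=(qf_0+\eta f_2)'$ has integral zero, a contradiction. ∎

**Theorem 4.** *For a nonconstant hump $p$, there is a unique $B_*$ such that the in-phase train $Bp$ has a soliton band if and only if $B>B_*$. The area of $B_*p$ lies in $[\pi/2,\pi]$. For the Akhmediev profile*

$$p(x)=\frac{1-4\kappa-\sqrt{2\kappa}\cos2x}{1+\sqrt{2\kappa}\cos2x},\qquad 0<\kappa\le\tfrac18, \tag{13}$$

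*the threshold is $B_*=(1-2\kappa)^{-1/2}$, the amplitude of the exact breather.*

*Proof.* We show that three statements are equivalent:

1. A soliton band exists.
2. $\alpha(\varphi_0,\eta)>\pi$ for some $\varphi_0$ and some $\eta\ge0$.
3. $\Delta_+(i\eta)<-1$ for some $\eta>0$.

*1 implies 2.* By Theorem 2, $N\ge1$. If $N\ge2$, then $\alpha(\varphi_0,0)=\mathcal A>\pi$. If $N=1$, there is a gap in $(0,\zeta_1^+)$, where necessarily $\Delta_+<-1$. There $T$ has a real eigenvector with eigenvalue $\rho<-1$. In that direction, $\alpha$ is a positive odd multiple of $\pi$ and $\partial\alpha/\partial\varphi_0=\rho^{-2}-1\ne0$. So $\alpha>\pi$ somewhere.

*2 implies 3.* Let $\eta'>0$ be the supremum of those $\eta$ for which $\max_{\varphi_0}\alpha>\pi$. At $\eta'$ the maximum equals $\pi$, and the minimum is below $\pi$ by Lemma 4. At some nearby $\eta$ we thus have $\min\alpha<\pi<\max\alpha$. There $\alpha=\pi$ in at least two directions, but not in all. So $T$ has two distinct negative eigenvalues, and $\Delta_+<-1$.

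*3 implies 1.* Since $\Delta_+(i\eta)\to+\infty$, there is spectrum above the gap. By Theorem 2 it is detached from the real axis.

The advance increases strictly with $B$, because $\partial_B\alpha=r(\pi)^{-2}\int_0^\pi pr^2>0$. Statement 2 therefore holds on an open half-line $(B_*,\infty)$. Statement 1 fails for $\mathcal A\le\pi/2$, and statement 2 holds for $\mathcal A>\pi$. This gives the area bounds.

Eq. 13 is a hump, since it equals $-1+(2-4\kappa)/(1+\sqrt{2\kappa}\cos2x)$ and $1-4\kappa\ge\sqrt{2\kappa}$. At $B=(1-2\kappa)^{-1/2}$, it evolves into the Akhmediev breather [17]. Up to a phase, this solution tends uniformly to the constant $B$. Conservation of the half-trace gives

$$\Delta_+(\lambda)=\cos\big(\pi\sqrt{\lambda^2+B^2}\big).$$

Statement 3 fails at this amplitude. However, $\Delta_+=-1$ at $\eta=\sqrt{B^2-1}$, so some direction has $\alpha\ge\pi$. Statement 2 then holds at every larger amplitude. ∎

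### 4.3 Alternating trains and the cosine wave as initial condition

**Theorem 5.** *For every hump, the alternating train has exactly $n$ soliton bands, with $n$ given by Eq. 8. The $k$th band is an analytic arc that meets the imaginary axis only at $i\zeta_k^-$ and crosses it at right angles. The function $\Delta_-$ maps this arc bijectively onto $[-1,1]$. Apart from these bands and their conjugates, $\Sigma_-$ consists of the real axis and arcs attached to it.*

*Proof.* Take $F=-\mu g_-^2$, so that $\Sigma_-$ corresponds to $-1\le F\le0$. For $\mu<0$ we have $F\ge0$. The only spectral points there are the $n$ double zeros $\mu_{2k-1}=\mu_{2k}=-(\zeta_k^-)^2$.

By Lemma 3, the curves $\Gamma_m$ with even $m$ carry no spectrum. For $k\le n$, $F$ decreases from $0$ to $-\infty$ along $\Gamma_{2k-1}$, and the spectrum is the initial arc ending at $F=-1$.

In the $\lambda$-plane, this arc and its mirror image join at $i\zeta_k^-$. The junction is analytic and perpendicular to the axis, because $\Delta_-$ has a simple zero there and is imaginary on the axis. Since $\Delta_-^2$ is strictly monotone on each half, the map onto $[-1,1]$ is bijective.

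All remaining odd curves start at points $\nu_m\ge\mu_{2n+1}=0$, so their spectral arcs are attached to the real axis. The curves are disjoint and locally finite. Hence the $n$ arcs are precisely the soliton bands. ∎

Let $j_1<j_2<\cdots$ be the positive zeros of $J_0$.

**Theorem 6.** *Let $q=B\cos x$ with $B>0$.*

*(a) The number of soliton bands is $\#\{k:j_k<2B\}$.*

*(b) The numbers $-(\zeta_k^-)^2$ are exactly the negative eigenvalues of the tridiagonal operator*

$$\mathcal J_{mm}=m^2,\qquad \mathcal J_{m,m+1}=\mathcal J_{m+1,m}=-B\sqrt{m(m+1)},\qquad m\ge1 .$$

*Each ratio $(\zeta_k^-)^2/B$ increases strictly for $B>j_k/2$.*

*Proof.* (a) Up to a shift, $q$ is the alternating train of the hump $B\sin x$. Here $\mathcal A=2B$ and $S=B(1-\cos x)$, so

$$I=\int_0^\pi\cos(2B\cos x)\,dx=\pi J_0(2B).$$

We use the classical bounds $(k-\frac12)\pi<j_k<k\pi$ [18]. If $N=0$, they give $2B<j_1$. If $N\ge1$, they give $j_{N-1}<2B<j_{N+1}$, with $j_0=0$. In that range, $(-1)^NJ_0(2B)>0$ exactly when $2B>j_N$. Theorem 5 gives (a).

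(b) We use a reduction to Ince's equation [19]; a related tridiagonal method appears in Ref. 12. For $\lambda\ne0$, the substitution $y=e^{iB\sin x}(v_1+iv_2)$ turns Eq. 2 into the equivalent equation

$$-y''+2iB\cos x\,y'=\lambda^2y .$$

It has a nonzero $2\pi$-periodic solution exactly when $\Delta_-(\lambda)=0$. For $y=\sum y_me^{imx}$ it reads

$$m^2y_m-B\big[(m-1)y_{m-1}+(m+1)y_{m+1}\big]=\lambda^2y_m. \tag{14}$$

The equations with $m\ge1$ form a closed system. They are the eigenvalue equations of $\mathcal J$ for the sequence $\sqrt m\,y_m$. The equations with $m\le-1$ give the same system for $(-1)^my_{-m}$. A nonzero solution is nonconstant, so at least one of the two halves is nonzero.

Conversely, an eigenvector of $\mathcal J$ yields a periodic solution. Set $y_m=0$ for $m<0$ and determine $y_0$ from Eq. 14.

The off-diagonal part of $\mathcal J$ has relative bound zero with respect to $\operatorname{diag}(m^2)$. So $\mathcal J$ is self-adjoint and bounded below, with compact resolvent. Its eigenvalues are simple by the recurrence. Finally, $\mathcal J/B$ is $\operatorname{diag}(m^2)/B$ plus an operator independent of $B$. By the min–max principle, its eigenvalues decrease strictly with $B$. ∎

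## 5. CONCLUSION

For trains of single humps, the zeros and critical points of the one-hump discriminant lie on the two axes at every power. Soliton bands run along the imaginary axis for in-phase trains and across it for alternating trains.

For two CW lasers of equal power, Theorem 6 shows that the $k$th soliton band exists exactly when the peak input power exceeds

$$P_k=\frac{\pi^2j_k^2\,|\beta_2|\,LFS^2}{4\gamma}. \tag{15}$$

For $P\le P_1$ the spectrum is connected, which gives a precise counterpart of the collective low-power state of Ref. 1. The one-soliton range is $P_1<P\le P_2$. The ratio $P_2/P_1=(j_2/j_1)^2\approx5.27$ is the same for every fibre and laser separation.

Ref. 1 uses $|\beta_2|=15\ \mathrm{ps^2/km}$, $\gamma=2\ \mathrm{W^{-1}km^{-1}}$ and $LFS=78.125$ GHz, so $P_u=0.4518$ W. Evaluating the closed formulas gives the following values.

| Input | Exact NLS thresholds | Transitions reported in Ref. 1 |
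|---|---|---|
| Cosine hump, peak power (Eq. 11) | 0.279 W, 2.51 W | 0.7 W, 3.3 W |
| Akhmediev profile, $\kappa=0.08$, background power (Theorem 4) | 0.538 W | 0.54 W |
| Cosine wave, peak power (Eq. 15) | 0.653 W, 3.44 W | 1.3 W, 3.3 W |

The two columns need not coincide. Ref. 1 reads transitions from beat spectra of finite resolution, includes higher-order fibre effects, and writes its inputs with an additional scale factor. Our theorems concern the conserved spectrum of Eq. 1 and do not determine the visibility of beat lines. Read as peak power, the range of 2–3 W recommended in Ref. 1 lies inside the exact one-soliton range.
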